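\documentclass{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Zb}{\mathbb Z}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Pv}{\mathbf P}
\newcommand{\Ev}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Gc}{\mathcal G}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{pr}[tm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the fluctuation bounds\\
in the exponential bricklayers process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bal\'azs, Komj\'athy and Sepp\"al\"ainen proved that the second class particle
of the totally asymmetric exponential bricklayers process fluctuates on the
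scale $t^{2/3}$, in the sense of moments of order $1\le m<3$. We give a short,
self-contained proof that uses only the basic coupling. The main observation is
that, given the trajectory of one process, the expected exponential of its
height difference with a sparser process evolves linearly. Together with an
exponential moment formula of Rains--Emrah--Janjigian--Sepp\"al\"ainen type,
this yields cubic-exponential tails, and hence the correct order of all moments.
\end{abstract}

\section{Introduction}

In a one dimensional asymmetric system with one conservation law and a curved
flux, a second class particle is expected to stray from its characteristic by
order $t^{2/3}$. For the totally asymmetric exponential bricklayers process
(TAEBLP) of \cite{valak}, this is the main theorem of Bal\'azs, Komj\'athy and
Sepp\"al\"ainen \cite{bks}, restated as Theorem \ref{tm:main} below. Their proof
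verifies the hypotheses of a general theorem from \cite{unipq3}. Besides the
upper and lower bound arguments of that theorem, it requires a coupling of four
processes with randomly refreshed labels (microscopic convexity), an a priori
tail bound obtained from the random walking shocks of \cite{rwshscp}, and the
variance identity of \cite{varj2nd}, which has to be reproved for unbounded
rates. We know of no other proof for this model.

The proof in this note uses none of these results. It rests on three facts:
\begin{enumerate}
\item\label{it:lin} if $h$ and $g$ are heights in basic coupling and $h$ has the
smaller increments, then $\Ev e^{\beta(h_x(t)-g_x(t))}$ is a weighted average of
the initial values $e^{\beta(h_j(0)-g_j(0))}$, with weights that do not depend
on $h$;
\item\label{it:mgf} for a product initial distribution with one density on each
half line, one exponential moment of the height has an explicit bound;
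\item\label{it:cvx} the characteristic speed has a positive derivative.
\end{enumerate}
All three are proved here. The only model-specific result we import is the
existence of the infinite dynamics \cite{exists}.

Here is the argument in outline. Start one wall from a small shock, and a second
wall from a small rarefaction that has the same left half. Fact \ref{it:lin}
shows that wherever the first wall still feels its left half, it exceeds the
second by only $O(1)$. Facts \ref{it:mgf} and \ref{it:cvx} show that this is
unlikely to the right of the characteristics. One application of H\"older's
inequality therefore bounds the domain of dependence of the height. The upper
bound on the second class particle is a special case. For the lower bound we
raise the density on an interval of length of order $t^{2/3}$. This has bounded
cost, and by the same estimate the particle then behaves as if the density had
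been raised everywhere.

Several of the ideas have a history. Formulas like the one in fact \ref{it:mgf}
originate with Rains \cite{rains}. Emrah, Janjigian and Sepp\"al\"ainen
\cite{ejs} found a coupling proof and used it to bound exit points in last
passage percolation; our H\"older step is modeled on their argument. Landon and
Sosoe extended the method to polymers and interacting diffusions \cite{ls1}, and
to the stochastic six vertex model and asymmetric exclusion \cite{ls2}. The last
paper is the closest to this one. It controls the second class particle through
a microscopic concavity coupling, whose role is played here by fact
\ref{it:lin}. The change of measure in the lower bound is due to Bal\'azs and
Sepp\"al\"ainen \cite{bs}, and exponentiating the height is G\"artner's
transform \cite{gartner}. Fact \ref{it:cvx} is known \cite{convex,unipq3}. We
are not aware of an earlier appearance of fact \ref{it:lin}. Its proof depends
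on the exponential form of the rates, and we make no claim about other rates.

Section \ref{sc:model} sets up the model, proves fact \ref{it:cvx} and states
the results. Facts \ref{it:lin} and \ref{it:mgf} are proved in Sections
\ref{sc:lin} and \ref{sc:mgf}, and the tail bounds in Section \ref{sc:tail}. A
finite volume approximation is justified in the Appendix.

\section{The model, properties and results}\label{sc:model}

\subsection{The model}

Fix $\beta>0$ and put $f(z)=e^{\beta(z-1/2)}$, so that $f(z)f(1-z)=1$. A
\emph{wall} is a sequence $h\in\Zb^\Zb$ of column heights. Column $i$ stands
between sites $i$ and $i+1$, and the \emph{increment} at site $i$ is
$\om_i=h_{i-1}-h_i$. The bricklayer at site $i$ raises column $i$ by one at rate
$f(\om_i)$, and column $i-1$ at rate $f(-\om_i)$.

To construct the process, give each bricklayer two independent unit rate Poisson
processes on $\Rb_+^2$, his clocks. A point $(s,y)$ of the first clock at site
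$i$ raises column $i$ at time $s$ if $y\le f(\om_i(s-))$. A point of the second
raises column $i-1$ if $y\le f(-\om_i(s-))$. In the \emph{closed box process}
$h^N$ only the columns $|i|<N$ are allowed to grow. This chain does not explode:
a highest column in $[-N,N]$ grows at rate at most $2f(0)$, so the growth of the
maximum over $[-N,N]$ is dominated by a Poisson process.

We use the following from \cite[Theorems 2.2 and 2.4]{exists}. If
$\sum_{|i|\le n}|\om_i(0)|=O(n)$, then almost surely $h^N_i(t)$ increases to a
finite limit $h_i(t)$ as $N\to\infty$. This limit is by definition the TAEBLP.
All initial configurations below satisfy the growth condition almost surely and
are independent of the clocks.

\subsection{The basic coupling}

Processes that use the same clocks are in \emph{basic coupling}. This is the
only coupling of dynamics that we use. It has two standard monotonicity
properties. We check them in a box, and they pass to the limit.
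\begin{itemize}
\item[(M1)] \emph{The order $h\le g$ of two walls is preserved.} Indeed, if
$h\le g$ and $h_i=g_i$, then both rates for column $i$ are at least as large in
$g$ as in $h$. As adding a constant to a wall commutes with the dynamics, it
follows that $\sup_i|h_i(t)-g_i(t)|\le\sup_i|h_i(0)-g_i(0)|$.
\item[(M2)] \emph{The order $\eta\le\om$ of two increment configurations is
preserved.} Indeed, suppose $\eta\le\om$ and $\eta_i=\om_i$. Bricklayer $i$ acts
identically in the two processes. Bricklayer $i-1$ cannot increase $\eta_i$
without increasing $\om_i$, and bricklayer $i+1$ cannot decrease $\om_i$ without
decreasing $\eta_i$.
\end{itemize}

Let $\delta_j$ be the $j$th unit vector. Consider two processes with initial
increments $\om(0)$ and $\om^-(0)=\om(0)-\delta_0$, whose walls $h$ and $h^-$
initially agree at column $0$. By (M1) and (M2), $h_x(t)-h^-_x(t)$ takes values
in $\{0,1\}$ and is nonincreasing in $x$. Hence
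\begin{equation}\label{eq:Q}
h_x(t)-h^-_x(t)=\ind\{Q(t)>x\},\qquad x\in\Zb,
\end{equation}
for some $Q(t)\in\Zb\cup\{\pm\infty\}$. Our tail bound will show that $Q(t)$ is
finite. Then $\om(t)-\om^-(t)=\delta_{Q(t)}$, so $Q(t)$ is the position of the
\emph{second class particle}.

\subsection{Product measures and hydrodynamics}

The stationary product distributions have the marginals
\[
\mu^\te(z)=\frac{e^{\te z-\beta z^2/2}}{Z(\te)},\qquad z\in\Zb,\quad\te\in\Rb,
\]
with mean $\vr(\te)=(\log Z)'(\te)$ and variance $\chi(\te)=(\log Z)''(\te)$.
Shifting $z$ by one gives $Z(\te+\beta)=e^{\te+\beta/2}Z(\te)$. So $\vr(\cdot)$
is an increasing bijection of $\Rb$, and $\chi$ is periodic, with
$0<\chi_*\le\chi\le\chi^*<\infty$. The same shift shows that $f(\pm z)$ has mean
$e^{\pm\te}$ under $\mu^\te$. The flux at density $\vr=\vr(\te)$, which is the
mean of $F(z)=f(z)+f(-z)$, is thus $\Hc(\vr)=2\cosh\te$. The characteristic
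speed is
\begin{equation}\label{eq:v}
V^\vr=\Hc'(\vr)=v(\te):=\frac{2\sinh\te}{\chi(\te)}.
\end{equation}
The function $v$ is smooth and odd.

\begin{lm}\label{lm:v}
$v'(\te)>0$ for every $\te$.
\end{lm}

\begin{proof}
Let $z$ have law $\mu^\te$. Differentiating
$v=\chi^{-1}\Ev[(z-\vr)F(z)]$ gives $\chi v'=\Ev[F(z)P(z)]$, where
\[
P(z)=(z-\vr)^2-\frac{\chi'}{\chi}(z-\vr)-\chi .
\]
Since $\chi'=\Ev(z-\vr)^3$, the polynomial $P$ is orthogonal to all affine
functions. It has two distinct real roots, as $P(\vr)<0$. Let $\ell$ be the
affine function that equals $F$ at these roots. Because $F$ is strictly convex
on $\Rb$, we have $(F-\ell)P>0$ away from the roots. So
$\chi v'=\Ev[(F-\ell)P]>0$.
\end{proof}

\subsection{Results}

Given $\te$ and a probability distribution $\nu$ on $\Zb$, start the pair of
\eqref{eq:Q} from
\begin{equation}\label{eq:init}
\om^-(0)=\om(0)-\delta_0\sim\Bigl(\bigotimes_{i\ne0}\mu^\te\Bigr)\otimes\nu ,
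\end{equation}
where $\nu$ is the marginal at the origin. The choice made in \cite{bks} is
\[
\widehat\mu^\vr(y)=\frac1{\chi(\te)}\sum_{z>y}(z-\vr)\mu^\te(z)
=\frac1{\chi(\te)}\sum_{z\le y}(\vr-z)\mu^\te(z),\qquad\vr=\vr(\te).
\]
The two expressions show that $\widehat\mu^\vr$ has all exponential moments.

\begin{tm}[{\cite[Theorem 2.1]{bks}}]\label{tm:main}
Let $\vr=\vr(\te)$ be any real density and take $\nu=\widehat\mu^\vr$ in
\eqref{eq:init}. There exists $C_1=C_1(\vr)\in(0,\infty)$ such that, for every
$1\le m<3$,
\[
\frac1{C_1}<\liminf_{t\to\infty}\frac{\Ev|Q(t)-V^\vr t|^m}{t^{2m/3}}
\le\limsup_{t\to\infty}\frac{\Ev|Q(t)-V^\vr t|^m}{t^{2m/3}}<\frac{C_1}{3-m}.
\]
\end{tm}

We derive it from a stronger statement.

\begin{tm}\label{tm:tail}
Let $\te\in\Rb$, assume $\sum_ye^{2\beta|y|}\nu(y)<\infty$, and start from
\eqref{eq:init}. There are constants $c,C\in(0,\infty)$, depending only on
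$\beta$, $\te$ and $\nu$, such that for $t>0$
\begin{align}
\Pv\{|Q(t)-v(\te)t|\ge u\}&\le Ce^{-c\min(u^3/t^2,\;u)}
&&\text{for all }u>0,\label{eq:ub}\\
\Pv\{Q(t)-v(\te)t>u\}&\ge\tfrac14e^{-Cu^3/t^2}
&&\text{for }t^{2/3}\le u\le ct.\label{eq:lb}
\end{align}
The constants in \eqref{eq:ub} are uniform over $\te$ in compact sets.
\end{tm}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Put $X=t^{-2/3}|Q(t)-V^\vr t|$. By \eqref{eq:ub}, $\Pv\{X\ge s\}\le Ce^{-cs}$
for $s,t\ge1$. So every moment of $X$ is bounded uniformly in $t\ge1$, and
$\Ev X^m\le1+\Ev X^3\le C_2$ for $1\le m<3$. By \eqref{eq:lb} with $u=t^{2/3}$,
we have $\Ev X^m\ge\Pv\{X\ge1\}\ge c_2>0$ for all large $t$ and all $m\ge1$. Any
$C_1>\max(2C_2,1/c_2)$ will do.
\end{proof}

The proof gives $\Ev|Q(t)-V^\vr t|^m\asymp t^{2m/3}$ for $m\ge3$ as well. The
corollaries on the current in \cite{bks} combine Theorem \ref{tm:main} with the
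variance identity proved there. We do not revisit them.

\section{A linear equation for the basic coupling}\label{sc:lin}

In the next lemma all processes are closed box processes, and we omit the
superscript $N$.

\begin{lm}\label{lm:lin}
Fix $|x|<N$, a time $t$, and an initial wall $g(0)$ with increments $\xi(0)$.
There is a probability vector $(p_j)_{|j|\le N}$ such that, for every initial
wall $h(0)$ with increments $\om(0)\le\xi(0)$,
\[
\Ev\,e^{\beta(h_x(t)-g_x(t))}=\sum_{|j|\le N}p_j\,e^{\beta(h_j(0)-g_j(0))}.
\]
\end{lm}

\begin{proof}
Put $W_i=e^{\beta(h_i-g_i)}$. By (M2), $W_{-N}\le\dots\le W_N$ at all times. The
two end values are constant, so the vector $W$ has finitely many possible
states. The rates for column $i$ in the two processes are related by
\[
f(\om_i)=f(\xi_i)\,\frac{W_{i-1}}{W_i}\le f(\xi_i),\qquad
f(-\om_{i+1})=f(-\xi_{i+1})\,\frac{W_{i+1}}{W_i}\ge f(-\xi_{i+1}).
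\]
Hence the coupled pair can be generated in two stages. First run $g$ up to time
$t$, noting which bricklayer lays each of the finitely many bricks. Call this
record $\Gc$. Then, given $\Gc$, run $h$ by the following rules for each column
$|i|<N$. They reproduce the joint rates of the basic coupling.
\begin{itemize}
\item A brick that bricklayer $i$ lays on column $i$ of $g$ is copied in $h$
with probability $W_{i-1}/W_i$. If it is not copied, $W_i$ is multiplied by
$e^{-\beta}$.
\item Every brick that bricklayer $i+1$ lays on column $i$ of $g$ is copied in
$h$. In addition he raises column $i$ of $h$ alone at rate
$f(-\xi_{i+1})(W_{i+1}/W_i-1)$, and this multiplies $W_i$ by $e^\beta$.
\end{itemize}
Let $w(s)=\Ev[W(s)\mid\Gc]$. Under either rule the expected change of $W_i$ is
linear in $W$. At the time $s$ of a brick of the first kind on column $i$,
\[
w_i(s)=e^{-\beta}w_i(s-)+(1-e^{-\beta})\,w_{i-1}(s-),
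\]
and the other coordinates do not change. Between such times $w_{\pm N}$ are
constant and
\[
\frac{d}{ds}w_i(s)=(e^\beta-1)f(-\xi_{i+1}(s))\,\bigl(w_{i+1}(s)-w_i(s)\bigr),
\qquad|i|<N .
\]
The first formula applies a stochastic matrix to $w$. The second is a linear
equation whose matrix is a piecewise constant Markov generator. These matrices
depend only on $\Gc$. Thus $w(t)=KW(0)$ for a stochastic matrix $K$ determined
by $\Gc$, and we take $p_j=\Ev K_{xj}$.
\end{proof}

We return to infinite volume. From now on $h^\om$ denotes a height process with
\emph{initial} increments $\om$. The next statement is our substitute for
microscopic convexity. It says that the maximum of two walls that cross once
stays close to the maximum of their evolutions.

\begin{cor}\label{cr:max}
Let $\eta\le\om\le\xi$, with $\om_i=\xi_i$ for $i\le k$ and $\om_i=\eta_i$ for
$i>k$. Let the three walls initially agree at column $k$. Then
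$h^\om\ge\max(h^\eta,h^\xi)$ at all times, and for all $x$ and $t$
\[
\Ev\Bigl[\ind\{h^\eta_x(t)\ne h^\om_x(t)\}\,
e^{\beta(h^\om_x(t)-h^\xi_x(t))}\Bigr]\le\frac1{1-e^{-\beta}}.
\]
\end{cor}

\begin{proof}
Initially $h^\om_j=h^\eta_j\ge h^\xi_j$ for $j\ge k$, and
$h^\om_j=h^\xi_j\ge h^\eta_j$ for $j\le k$. So the first claim follows from
(M1), and
\[
S_j:=e^{\beta(h^\om_j-h^\xi_j)}-e^{\beta(h^\eta_j-h^\xi_j)}
\]
is nonnegative at all times and at most $1$ at time zero. In a box, apply Lemma
\ref{lm:lin} with $g=h^\xi$, once to $h^\om$ and once to $h^\eta$, and subtract.
The weights are the same in both cases, so $\Ev S_x(t)=\sum_jp_jS_j(0)\le1$. By
Fatou's lemma this bound holds in infinite volume too. Finally, if
$h^\eta_x\ne h^\om_x$, then $h^\eta_x\le h^\om_x-1$, and so
$S_x\ge(1-e^{-\beta})e^{\beta(h^\om_x-h^\xi_x)}$.
\end{proof}

\section{An exponential moment of the height}\label{sc:mgf}

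Let $(U_i)_{i\in\Zb}$ be independent uniform variables on $(0,1)$, and let
$\si^a_i$ be the $U_i$-quantile of $\mu^a$. Each $\si^a$ is an i.i.d.\ $\mu^a$
sequence. It is nondecreasing in $a$, because $\mu^b(z)/\mu^a(z)$ increases in
$z$ when $b>a$. Write $\si^{a,b,k}$ for the configuration equal to $\si^a$ on
the sites $i\le k$ and to $\si^b$ on the sites $i>k$.

\begin{lm}\label{lm:mgf}
Let $h$ have initial increments $\si^{a,b,k}$ and $h_k(0)=0$. Then for all
$x\in\Zb$ and $t\ge0$,
\[
\Ev\,e^{(b-a)h_x(t)}\le e^{\Phi(b)-\Phi(a)},\qquad\text{where}\quad
\Phi(s)=2t\sinh s-(x-k)\log Z(s).
\]
\end{lm}

\begin{proof}
By translation we may take $k=0$. For $N>|x|$, let $g^N$ be the \emph{open box
process} on the columns $|i|\le N$, with the same initial wall as $h$. It follows
the usual rules, except that bricklayer $-N$ raises column $-N$ at the constant
rate $e^a$, and bricklayer $N+1$ raises column $N$ at the constant rate
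$e^{-b}$. (The case $a=b$ is in \cite[Section 3.2]{exists}.) As in the closed
box, the growth of the maximal height is dominated by a Poisson process. Lemma
\ref{lm:open} in the Appendix shows that $g^N_x(t)\to h_x(t)$ in probability. By
Fatou's lemma it is enough to prove the bound for $g^N$.

For a wall $g$ on $[-N,N]$ with increments $\om$, let $r_i(g)$ be the growth
rate of column $i$, and let $r(g)=\sum_ir_i(g)$. Define an infinite measure on
such walls by
\[
\Pi(g)=\exp\Bigl(ag_{-N}-bg_N-\frac\beta2\sum_{-N<i\le N}\om_i^2\Bigr).
\]
Lowering column $i$ increases $\om_i$ by one and decreases $\om_{i+1}$ by one.
These changes multiply $\Pi$ by $f(-\om_i)$ and $f(\om_{i+1})$ respectively.
Using $f(z)f(1-z)=1$, we find
\[
\frac{\Pi(g-\delta_i)\,r_i(g-\delta_i)}{\Pi(g)}=
\begin{cases}
e^{-a}+f(\om_{-N+1}),&i=-N,\\
f(-\om_i)+f(\om_{i+1}),&|i|<N,\\
f(-\om_N)+e^{b},&i=N.
\end{cases}
\]
The sum over $i$ is $r(g)+\gamma$, where $\gamma=2\sinh b-2\sinh a$. Therefore
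$m_t=e^{\gamma t}\Pi$ solves the forward equation
\[
m_t(g)=e^{-r(g)t}\,\Pi(g)+\int_0^te^{-r(g)(t-s)}
\sum_im_s(g-\delta_i)\,r_i(g-\delta_i)\,ds .
\]
Let $P_t$ be the transition kernel of $g^N$. Iterating this equation from $m=0$
gives the contributions to $\Pi P_t$ of paths with fewer than $1,2,\dots$ jumps.
By induction all iterates are bounded by $e^{\gamma t}\Pi$, so
\begin{equation}\label{eq:sub}
\Pi P_t\le e^{\gamma t}\,\Pi .
\end{equation}

We evaluate \eqref{eq:sub} on the set $\{g_x=0\}$. For every column $j$,
\[
ag_{-N}-bg_N=(a-b)g_j+a\sum_{-N<i\le j}\om_i+b\sum_{j<i\le N}\om_i .
\]
With $j=x$ this gives $\Pi\{g_x=0\}=Z(a)^{N+x}Z(b)^{N-x}$. With $j=0$ it shows
that $\Pi$ is the sum over $n\in\Zb$ of the laws of $g^N(0)+n$, weighted by
$Z(a)^NZ(b)^Ne^{(a-b)n}$. Consequently
\begin{align*}
\Pi P_t\{g_x=0\}&=Z(a)^NZ(b)^N\sum_ne^{(a-b)n}\,\Pv\{g^N_x(t)+n=0\}\\
&=Z(a)^NZ(b)^N\,\Ev\,e^{(b-a)g^N_x(t)} .
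\end{align*}
Now \eqref{eq:sub} reads
$\Ev\,e^{(b-a)g^N_x(t)}\le e^{\gamma t}(Z(a)/Z(b))^x=e^{\Phi(b)-\Phi(a)}$.
\end{proof}

\section{Tail bounds for the second class particle}\label{sc:tail}

\subsection{The domain of dependence}

Both halves of Theorem \ref{tm:tail} come from the following estimate. It shows
that the height at $(x,t)$ is unlikely to notice a change of the initial data
made far from the characteristic through that point. The perturbation $\pi$ will
absorb the special marginal at the origin.

\begin{pr}\label{pr:dep}
Let $\te\in\Rb$, $0<\ve\le\beta$, $t,d\ge0$ and $k,x\in\Zb$. Let
$\ze=\si^\te+\pi$, where $\pi$ is a random, finitely supported configuration,
and put $\|\pi\|=\sum_i|\pi_i|$. Let $\ze'$ be another random configuration, and
let $h^\ze$ and $h^{\ze'}$ initially agree at column $k$. Assume one of the
following.
\begin{itemize}
\item[\rm(a)] $\ze'=\ze$ on $\{i>k\}$, $\ze'\le\si^{\te+\ve}+\pi$ on
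$\{i\le k\}$, and
\[
x\ge k+tv(\te+2\ve)+d .
\]
\item[\rm(b)] $\ze'=\ze$ on $\{i\le k\}$, $\ze'\ge\si^{\te-\ve}+\pi$ on
$\{i>k\}$, and
\[
x\le k+tv(\te-2\ve)-d .
\]
\end{itemize}
Then
\[
\Pv\{h^{\ze'}_x(t)\ne h^\ze_x(t)\}\le
2\Bigl(\frac{\Ev\,e^{2\beta\|\pi\|}}{1-e^{-\beta}}\Bigr)^{1/4}
e^{-\chi_*\ve^2d/4}.
\]
\end{pr}

\begin{proof}
Assume (a), and let all walls have initial height $0$ at column $k$. Set
\[
\om=\si^{\te+\ve,\,\te,\,k}+\pi,\qquad\xi=\si^{\te+\ve,\,\te+2\ve,\,k}+\pi .
\]
Let $\eta$ be either $\ze$ or $\ze'$. In both cases $\eta\le\om\le\xi$ satisfy
the hypotheses of Corollary \ref{cr:max}. It suffices to show that the event
$A=\{h^\eta_x(t)\ne h^\om_x(t)\}$ has at most half the claimed probability.

Put $D=h^\om_x(t)-h^\xi_x(t)\ge0$. Let $H_1$ and $H_2$ be the heights at $(x,t)$
of the processes started from $\om-\pi$ and $\xi-\pi$. By (M1),
$D\ge H_1-H_2-2\|\pi\|$, and hence
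\[
\ind_A\le\bigl(\ind_Ae^{\ve D}\cdot e^{2\ve\|\pi\|}\cdot
e^{-\ve H_1}\cdot e^{\ve H_2}\bigr)^{1/4}.
\]
Apply H\"older's inequality to the four factors. Since $\ve\le\beta$, the mean
of the first is bounded by Corollary \ref{cr:max}, applied conditionally on the
initial data. The means of the last two are bounded by Lemma \ref{lm:mgf}. We
get
\[
\Pv(A)^4\le\frac{\Ev\,e^{2\beta\|\pi\|}}{1-e^{-\beta}}\,
\exp\bigl(\Phi(\te+2\ve)-2\Phi(\te+\ve)+\Phi(\te)\bigr).
\]
The exponent equals $\ve^2\Phi''(s)$ for some $s\in(\te,\te+2\ve)$. By
\eqref{eq:v} and Lemma \ref{lm:v},
\[
\Phi''(s)=\chi(s)\bigl(tv(s)-(x-k)\bigr)\le-\chi_*d .
\]
This proves case (a).

The reflection $\tilde h_i=h_{-i}$ preserves the dynamics and maps increments to
$\tilde\om_i=-\om_{1-i}$. The family $\tilde\si^a_i=-\si^{-a}_{1-i}$ has the
same law as $\si^a_i$, and $v$ is odd. So the reflection turns case (b) for
$(\te,k,x)$ into case (a) for $(-\te,-k,-x)$.
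\end{proof}

For the rest of the section, let $Y\sim\nu$ be independent of the $U_i$, and fix
$\kappa$ such that
\begin{equation}\label{eq:kappa}
\kappa^{-1}\le v'\le\kappa\qquad\text{on }[\te-2\beta,\,\te+3\beta].
\end{equation}
This is possible by Lemma \ref{lm:v}. Every $\pi$ used below is $(Y-\si^a_0)\delta_0$ or
$(Y+1-\si^a_0)\delta_0$ for some $a\in[\te,\te+\beta]$. So both $\kappa$ and
$\Ev\,e^{2\beta\|\pi\|}$ are bounded, locally uniformly in $\te$.

\subsection{The upper bound}

\begin{proof}[Proof of \eqref{eq:ub}]
By enlarging $C$ we may assume $u\ge4$. Let $\om^-(0)$ equal $Y$ at the origin
and $\si^\te$ elsewhere. Take $\ve=\min\{\beta,\,u/(4\kappa t)\}$ and $d=u/4$.
Then $t\,|v(\te\pm2\ve)-v(\te)|\le u/2$.

For the right tail, apply Proposition \ref{pr:dep}(a) with $\ze=\om(0)$,
$\ze'=\om^-(0)$, $k=0$ and $x=\lceil v(\te)t+u\rceil-1$. By \eqref{eq:Q}, the
two heights at $(x,t)$ differ exactly when $Q(t)>x$, that is, when
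$Q(t)\ge v(\te)t+u$.

For the left tail, apply Proposition \ref{pr:dep}(b) with $\ze=\om^-(0)$,
$\ze'=\om(0)$, $k=-1$ and $x=\lfloor v(\te)t-u\rfloor$. The walls now agree
initially at column $-1$, so the heights differ exactly when $Q(t)\le x$.

Each tail is therefore at most $Ce^{-\chi_*\ve^2u/16}$, which is \eqref{eq:ub}.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of \eqref{eq:lb}]
Let $M\ge2\kappa$ be a constant, to be fixed below. Until then, $c$ and $C$ do
not depend on $M$. Suppose $t^{2/3}\le u\le t\min\{1,\beta/M\}$, and put
\[
\ve=\frac{Mu}t,\qquad x=\lfloor v(\te)t+u\rfloor,\qquad
L=\lceil4\kappa\ve t\rceil+1 .
\]
Then $t\ge1$, $\ve\le\beta$, $\ve^3t\ge M^3$ and $L\le C\ve t$. By
\eqref{eq:kappa},
\begin{equation}\label{eq:x}
\begin{gathered}
x\le tv(\te+\ve)-\frac{\ve t}{2\kappa},\\
-L+tv(\te+3\ve)+\kappa\ve t\le x\le L+tv(\te-\ve)-\kappa\ve t .
\end{gathered}
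\end{equation}

For a set $A$ of sites, let $\xi^A$ equal $Y$ at the origin, $\si^{\te+\ve}$ on
$A\setminus\{0\}$, and $\si^\te$ elsewhere. Start two walls with increments
$\xi^A$ and $\xi^A+\delta_0$, both with height $0$ at column $0$. Let $H(A)$ and
$H^+(A)$ be their heights at $(x,t)$, and let $Q^A$ be the position at time $t$
of the second class particle between them. We need a lower bound on
$\Pv\{Q^\emptyset>x\}$.

Let $B=(-L,L]$. Larger increments on the right lower the wall, and larger
increments on the left raise it. So \eqref{eq:Q} and (M1) give
\begin{equation}\label{eq:sand}
\ind\{Q^B>x\}=H^+(B)-H(B)\ge H^+\bigl((-L,\infty)\bigr)-H\bigl((-\infty,L]\bigr).
\end{equation}
By \eqref{eq:x}, each of the following equalities fails with probability at most
$Ce^{-c\ve^3t}$. In all three cases we use the parameter $\te+\ve$ in place of
$\te$.
\begin{itemize}
\item $H^+\bigl((-L,\infty)\bigr)=H^+(\Zb)$, by Proposition \ref{pr:dep}(a) with
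$\ze=\xi^\Zb+\delta_0$, $k=-L$ and $d=\kappa\ve t$.
\item $H^+(\Zb)=H(\Zb)+1$. This says that $Q^\Zb>x$, so \eqref{eq:ub} applies.
\item $H(\Zb)=H\bigl((-\infty,L]\bigr)$, by Proposition \ref{pr:dep}(b) with
$\ze=\xi^\Zb$, $k=L$ and $d=\kappa\ve t$.
\end{itemize}
When all three hold, the right side of \eqref{eq:sand} equals $1$. Since
$\ve^3t\ge M^3$, we can now fix $M$ so large that $\Pv\{Q^B>x\}\ge1/2$.

Let $R$ be the density of the law of $\xi^B$ with respect to that of
$\xi^\emptyset$, evaluated at $\xi^\emptyset$. These product laws differ at
$2L-1$ sites, so
\[
\Ev R^2=\Bigl(\frac{Z(\te+2\ve)\,Z(\te)}{Z(\te+\ve)^2}\Bigr)^{2L-1}
\le e^{2L\chi^*\ve^2}\le e^{C\ve^3t}.
\]
By the Cauchy--Schwarz inequality,
\[
\tfrac14\le\Pv\{Q^B>x\}^2=\bigl(\Ev[R\,\ind\{Q^\emptyset>x\}]\bigr)^2
\le e^{CM^3u^3/t^2}\,\Pv\{Q^\emptyset>x\}.
\]
As $Q^\emptyset>x$ is the same as $Q^\emptyset-v(\te)t>u$, this is
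\eqref{eq:lb}.
\end{proof}

\appendix

\section{Removing the open boundaries}

\begin{lm}\label{lm:open}
In the setting of the proof of Lemma \ref{lm:mgf}, drive the open and closed box
processes by the same clocks. Then $g^N_x(t)\to h_x(t)$ in probability.
\end{lm}

\begin{proof}
Since $h^N_x(t)\to h_x(t)$ almost surely, it is enough to compare $g^N$ with
$h^N$. The argument for (M1) gives $g^N\ge h^N$.

Condition for the moment on the initial wall. The Poisson bound on the maximal
height makes $m_i(s)=\Ev\,e^{\beta g^N_i(s)}$ finite. An interior column grows
at rate $e^{-\beta/2}(e^{\beta g_{i-1}}+e^{\beta g_{i+1}})e^{-\beta g_i}$, and
each brick adds $(e^\beta-1)e^{\beta g_i}$ to $e^{\beta g_i}$. The boundary
columns are similar. With $\lambda=2\sinh(\beta/2)$ we obtain $m'=Tm$, where
\[
(Tm)_i=
\begin{cases}
(e^\beta-1)e^a\,m_{-N}+\lambda m_{-N+1},&i=-N,\\
\lambda(m_{i-1}+m_{i+1}),&|i|<N,\\
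\lambda m_{N-1}+(e^\beta-1)e^{-b}\,m_N,&i=N.
\end{cases}
\]
For $h^N$ the same equation holds with the matrix $T_0$ obtained from $T$ by
setting rows $\pm N$ to zero. Both matrices are tridiagonal and nonnegative,
with row sums bounded by a constant $C$ independent of $N$. Row $x$ of $T^n$
equals row $x$ of $T_0^n$ whenever $n\le N-|x|$.

Now average over the initial wall. Its increments are independent with
exponential moments, so $\Ev\,e^{\beta h_i(0)}\le e^{CN}$ for $|i|\le N$.
Expanding $e^{tT}-e^{tT_0}$ gives
\[
\Ev\bigl[e^{\beta g^N_x(t)}-e^{\beta h^N_x(t)}\bigr]
\le e^{CN}\sum_{n>N-|x|}\frac{(Ct)^n}{n!}\longrightarrow0
\qquad\text{as }N\to\infty .
\]
The quantity in brackets is nonnegative. When $g^N_x(t)\ne h^N_x(t)$ it is at
least $(e^\beta-1)e^{\beta h_x(0)}$, a positive random variable that does not
depend on $N$. Hence $\Pv\{g^N_x(t)\ne h^N_x(t)\}\to0$.
\end{proof}

\end{document}
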